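\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mg}{\widehat{\mu_\gamma}}
\newcommand{\boldparagraph}[1]{\par\smallskip\paragraph{\textbf{#1}}}

\title{The Fourier Envelope of Canonical Mandelbrot Cascades on Curves}
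\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the rate of Fourier decay of canonical dyadic Mandelbrot cascades of Fourier dimension zero. Under the Kahane--Peyri\`ere conditions alone, the Fourier transform of the cascade, and that of its image on any fixed curve of finite type, is almost surely $o(\log\log|\xi|/\log|\xi|)$. This rate is optimal. For every weight and every regularly varying function of $\log|\xi|$ of negative index, we compute the almost-sure upper limit of the normalized transform, including the constant. For heavy-tailed weights whose decay is faster than all powers of $\log|\xi|$, we find the order of its logarithm. We also show that the Rajchman property holds on one event of full probability for all $C^1$ curves whose derivative lies in each linear hyperplane only on a set of zero mass. No curvature is required.

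The proof compares the transform with the largest cylinder masses of one generation, and estimates these masses through a local tail bound for the total mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The decay problem at Fourier dimension zero}

A canonical Mandelbrot cascade is a random measure $\mu$ on $[0,1]$, obtained by multiplying independent copies of a weight $W$ along the dyadic tree \cite{KP}. Mandelbrot \cite{Mandelbrot} and Kahane \cite{Kahane93} asked how its Fourier transform behaves at infinity. We write $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\nu(x)$ and call $\nu$ \emph{Rajchman} if $\widehat\nu(\xi)\to0$ as $|\xi|\to\infty$.

\boldparagraph{Polynomial decay.}
The Fourier dimension of $\mu$ was computed under moment assumptions by Chen, Han, Qiu and Wang \cite{CHQW} and by Chen, Li and Suomala \cite{CLS}. Ryou and Suomala \cite{RS} treated planar curves. The extra moment assumptions were removed in \cite{Exact,ExactCurves}. The resulting formulas show that the Fourier dimension vanishes exactly when
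\begin{equation}\label{E:heavy}
\E[W^q]=\infty\qquad\text{for all }q>1.
\end{equation}

\boldparagraph{The qualitative theorem.}
Cai, Cheng, Fang, Li, Qu and Xiao \cite{Source} proved that $\mu$ is almost surely Rajchman even under \eqref{E:heavy}. They proved the same for its image on each fixed $C^2$ plane arc or Jordan curve of nonvanishing curvature. Their theorems give no rate, and the exceptional null set depends on the curve. We determine the rate, and we remove both the dependence on the curve and the curvature hypothesis from the qualitative statement.

\boldparagraph{Critical chaos.}
The nearest quantitative results concern critical Gaussian multiplicative chaos, which also has Fourier dimension zero. Cai, Chen, Fang and Guo \cite{CCFG1} showed that it is Rajchman on the circle. Wong \cite{Wong} obtained decay of order $(\log|\xi|)^{-1/2+\eps}$, and \cite{CCFG2} gives a zero--infinity integral test. Those results concern Gaussian fields. In the present problem the answer depends on the tail of $W$, on which we impose no regularity.

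\subsection{Standing assumptions and main theorems}

All logarithms are in base two. We always assume the Kahane--Peyri\`ere conditions
\begin{equation}\label{E:KP}
W\ge0,\qquad \E W=1,\qquad \E[W\log^+W]<\infty,\qquad \chi:=1-\E[W\log W]>0.
\end{equation}
Put
\[
Z=\mu([0,1]),\qquad T(x)=\E\bigl[W\one_{\{\log W>x\}}\bigr],\qquad \mu_\gamma=\gamma_\#\mu .
\]

\begin{definition}
A $C^2$ map $\gamma:[0,1]\to\R^d$, $d\ge1$, has \emph{finite type} if there are $\beta\in(0,1]$ and $C<\infty$ with the following property. For every unit vector $\omega$ and every $0<\delta\le1$, the set $\{t:|\omega\cdot\gamma'(t)|\le\delta\}$ is covered by at most $C$ intervals of length $C\delta^\beta$. We call $\gamma$ \emph{nondegenerate} if $d=2$ and $\det(\gamma',\gamma'')$ does not vanish.
\end{definition}

The identity map has finite type, so $\mu$ itself is included. A nondegenerate curve has finite type with $\beta=1$, because the derivative of its tangent angle is bounded away from zero and infinity. We do not require injectivity, so both the arcs and the Jordan curves of \cite{Source} are covered. Smooth curves in $\R^d$ whose derivatives up to a fixed order span $\R^d$ at each point are further examples.

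\begin{theorem}[Optimal universal rate]\label{T:universal}
Let $\gamma$ have finite type. Almost surely,
\[
\mg(\xi)=o\Bigl(\frac{\log\log|\xi|}{\log|\xi|}\Bigr)\qquad(|\xi|\to\infty).
\]
Conversely, for every positive function $\rho$ tending to zero at infinity, there is a weight satisfying \eqref{E:KP} for which, almost surely,
\[
\limsup_{|\xi|\to\infty}\frac{|\mg(\xi)|\,\log|\xi|}{\rho(|\xi|)\log\log|\xi|}=\infty .
\]
\end{theorem}

This follows from an exact formula that holds for each weight. By a \emph{gauge} we mean a nonincreasing function $\psi:[0,\infty)\to(0,\infty)$ that is regularly varying at infinity with some index $-p<0$. Set
\[
L=L(\psi)=\limsup_{x\to\infty}\frac{T(\chi x)\log x}{\psi(x)}\in[0,\infty].
\]

\begin{theorem}[Exact envelope]\label{T:envelope}
Let $\gamma$ have finite type and let $\psi$ be a gauge. Almost surely on $\{Z>0\}$,
\[
\limsup_{|\xi|\to\infty}\frac{|\mg(\xi)|}{\psi(\log|\xi|)}=
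\begin{cases}
LZ/\chi&\text{if }\E[W/\psi(\log^+W)]<\infty,\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Thus $\mg(\xi)=O((\log|\xi|)^{-p})$ almost surely if and only if $\E[W(\log^+W)^p]<\infty$ and $T(x)=O(x^{-p}/\log x)$. As another example, suppose that $T(x)\sim cx^{-p}$ with $p>1$, and take $\psi(x)=x^{-p}\log x\,(\log\log x)^\kappa$ for large $x$. The upper limit is then zero for $\kappa>1$ and infinite for $\kappa\le1$. For such regular tails there is also an asymptotic formula.

\begin{corollary}\label{C:prob}
Let $\gamma$ have finite type, and suppose that $T$ is regularly varying. As $R\to\infty$,
\[
\frac{\sup_{|\xi|\ge R}|\mg(\xi)|}{\E[W\one_{\{W>R^\chi\}}]\,\log\log R}\longrightarrow\frac Z\chi\qquad\text{in probability.}
\]
\end{corollary}

If $\E[W(\log^+W)^p]<\infty$ for all $p$, the upper limit in Theorem~\ref{T:envelope} is always zero. The next theorem treats this range. Here the interval and the curves behave differently.

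\begin{theorem}[Intermediate rates]\label{T:intermediate}
Let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing. Suppose that $\phi(x)/x$ is nonincreasing with limit zero and that $\phi(x)/\log x\to\infty$. Put
\[
\lambda=\liminf_{x\to\infty}\frac{-\log T(x)}{\phi(x)}\in[0,\infty].
\]
Let $\gamma$ be nondegenerate. Almost surely on $\{Z>0\}$,
\[
\liminf_{|\xi|\to\infty}\frac{-\log|\widehat\mu(\xi)|}{\phi(\chi\log|\xi|)}
=\liminf_{|\xi|\to\infty}\frac{-\log|\mg(\xi)|}{\phi(\frac12\chi\log|\xi|)}=\lambda .
\]
\end{theorem}

Every weight in this range that satisfies \eqref{E:heavy} has an explicit $\phi$ with $\lambda=1$; see Remark~\ref{R:phi}. In the last theorem the curve may depend on the sample.

\begin{theorem}[All curves simultaneously]\label{T:all}
Almost surely the following holds. For every $d\ge1$ and every continuous $\gamma:[0,1]\to\R^d$ that is differentiable $\mu$-almost everywhere,
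\[
\limsup_{|\xi|\to\infty}|\mg(\xi)|\le\sup_{|\omega|=1}\mu\{t:\omega\cdot\gamma'(t)=0\}.
\]
\end{theorem}

Since $\mu$ has no atoms, the right side vanishes for all curves of finite type, all strictly convex regular $C^1$ curves and all $C^1$ diffeomorphisms of the interval. Section~\ref{S:all} gives further consequences. It also shows by an example that $\mu_\gamma$ can fail to be Rajchman when the image of Lebesgue measure is Rajchman, even for a $C^\infty$ graph.

\subsection{Ideas of the proof}

\boldparagraph{Symmetry and alignment.}
The law of $\mu$ is invariant under automorphisms of the tree. Given the masses of the cylinders of generation $n$, the restrictions of $\mu$ to these cylinders are therefore independent, and their means are multiples of Lebesgue measure. Hoeffding's inequality bounds the transform at frequencies near $2^n$ by an $\ell^1$ sum of the large masses plus $\sqrt n$ times an $\ell^2$ sum of the others. In the opposite direction, the pigeonhole principle aligns the phases of about $n$ cylinders.

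The $\ell^1$--$\ell^2$ splitting is familiar from Rademacher sums \cite{MS}. Wong \cite{Wong} uses a related randomization, by local shifts, for critical chaos. The alignment is the classical Dirichlet argument from the theory of thin sets; see \cite{Kahane70}. Frequency nets, a cutoff for large masses and the size-biased walk are also used in \cite{Source}. Conditioning on the masses lets us dispense with the martingale compensators that appear there.

\boldparagraph{The largest masses.}
The size-biased law of $Z$ solves a perpetuity equation \cite{DL,Liu}. A balance identity for this equation shows that, roughly, the cylinders of generation $n$ carry mass $ZT(\chi n)/\chi$ in each dyadic range of sizes. The $n$ largest cylinders occupy about $\log n$ such ranges. This explains both the double logarithm and the constant. Tails of perpetuities with subexponential logarithms are studied in \cite{PZ,Dyszewski}, and local estimates for the maximum of a random walk in \cite{AFK}. We need local estimates for irregular tails and prove them directly.

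\boldparagraph{Linearization.}
For Theorem~\ref{T:all} we linearize the curve on cylinders whose length is a large fixed multiple of $1/|\xi|$, and apply a law of large numbers to the descendant cascades. Linearization on cylinders is a standard method for nonlinear images; see \cite{BB}. The effect of differentiable maps on sets of multiplicity was studied by Kaufman \cite{Kaufman}.

\subsection{Scope and organization}

The rates are proved for each fixed curve, and Theorem~\ref{T:all} asserts no rate. Theorem~\ref{T:intermediate} determines the logarithm of the decay only to first order. We do not characterize all curves for which $\mu_\gamma$ is Rajchman, and we do not treat vector weights.

Section~\ref{S:prelim} fixes notation. Section~\ref{S:fourier} compares the transform with cylinder masses. Sections~\ref{S:tail} and~\ref{S:masses} estimate these masses. The rate theorems are proved in Section~\ref{S:assembly}, and Theorem~\ref{T:all} in Section~\ref{S:all}.

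\section{Cascade preliminaries and notation}\label{S:prelim}

\subsection{The cascade and the size-biased walk}

For a binary word $u$, let $I_u$ be the corresponding dyadic interval of length $2^{-|u|}$, and let $u|k$ be its prefix of length $k$. Let $(W_u)$ be independent copies of $W$, and let $\F_n$ be generated by those with $|u|\le n$. Put
\[
A_u=2^{-|u|}\prod_{k=1}^{|u|}W_{u|k},\qquad V(u)=-\log A_u,\qquad Z_n=\sum_{|u|=n}A_u .
\]
The cascade $\mu$ is the almost-sure weak limit of the measures with density $2^nA_u$ on $I_u$, $|u|=n$. We use the following classical facts; see \cite{KP} and \cite{Barral}, in particular Theorem~12 of the latter.

\begin{fact}\label{F:basic}
Almost surely $Z_n\to Z$, and $\E Z=1$. The restriction $\mu|_{I_u}$ is $A_u$ times the affine image on $I_u$ of a measure $\mu^{(u)}$. For each $n$, the measures $\mu^{(u)}$, $|u|=n$, are independent copies of $\mu$ and are independent of $\F_n$. Almost surely,
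\[
-\tfrac1n\log\mu(I_n(t))\to\chi\qquad\text{for $\mu$-almost every }t,
\]
where $I_n(t)$ is the cylinder of generation $n$ containing $t$. In particular $\mu$ has no atoms. If $W>0$ almost surely, then $Z>0$ almost surely.
\end{fact}

Let $Z^{(u)}$ be the total mass of $\mu^{(u)}$, and write $M_u=\mu(I_u)=A_uZ^{(u)}$.

Let $W^\star$ and $Z^\star$ have the size-biased laws of $W$ and $Z$. Put $X=1-\log W^\star$ and $\Lambda=\log Z^\star$, and let $S_n$ be a random walk with steps distributed as $X$. We take $X$, $\Lambda$ and $(S_n)$ independent. Then $\E|X|<\infty$ and $\E X=\chi\le1$, and
\begin{equation}\label{E:tails}
\Pp(X<-x)=T(x+1),\qquad \Pp(X>x)\le2^{1-x}.
\end{equation}
Independence along a branch gives, for $f\ge0$, the many-to-one formula
\begin{equation}\label{E:mto}
\E\sum_{|u|=n}M_u\,f\bigl(V(u|1),\dots,V(u),\log Z^{(u)}\bigr)=\E f(S_1,\dots,S_n,\Lambda).
\end{equation}
Terms with $M_u=0$ are omitted. If $f$ does not depend on its last variable, $M_u$ may be replaced by $A_u$. Finally, size-biasing the identity $Z=(W_0Z^{(0)}+W_1Z^{(1)})/2$ and using symmetry gives
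\begin{equation}\label{E:perp}
2^\Lambda\overset{d}{=}2^{\Lambda-X}+B,
\end{equation}
where $B\ge0$ is independent of $(\Lambda,X)$ and $\E B=1/2$.

\subsection{A regular majorant of the tail}

Given a gauge $\psi$ of index $-p$, fix $q>\max\{p,2\}$ and set
\[
g(x)=\E\min\Bigl\{1,\Bigl(\frac{1+|X|}{x}\Bigr)^q\Bigr\},\qquad x>0 .
\]
This function is nonincreasing, and
\[
T\le g,\qquad g(x)\ge\min\{1,x^{-q}\},\qquad g(\delta x)\le\delta^{-q}g(x)\quad(0<\delta\le1).
\]
Constants $C$ may depend on the law of $W$, on $\gamma$ and $\psi$, and on any fixed small parameter, unless we say otherwise.

\begin{lemma}\label{L:g}
Let $n_k=\lceil(1+\eps)^k\rceil$, where $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_kn_kg(n_k)<\infty$. If $\E[W/\psi(\log^+W)]<\infty$, then $\sum_kg(n_k)/\psi(n_k)<\infty$.
\item If $L<\infty$, then $g(x)\log x=O(\psi(x))$.
\item For every $\delta>0$ and $n\ge1$, $\Pp(\max_{k\le n}|S_k-\chi k|>\delta n)\le Cng(n)$.
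\end{enumerate}
\end{lemma}

\begin{proof}
Potter's bounds for regularly varying functions \cite[Theorem~1.5.6]{BGT} give, for $y\ge1$,
\[
\sum_k\frac{\min\{1,(y/n_k)^q\}}{\psi(n_k)}\le\frac C{\psi(y)} .
\]
The same holds with $1/x$ in place of $\psi(x)$. Put $y=1+|X|$, take expectations and use \eqref{E:tails}. This proves (a).

Part (b) follows from Karamata's theorem \cite[Theorem~1.5.11]{BGT}, since $q>p$ and
\[
g(x)\le qx^{-q}\int_0^xy^{q-1}\bigl(T(y)+2^{2-y}\bigr)\,dy .
\]

For (c), put $X'=X\one_{\{|X|\le n\}}$ and $r=2(q-1)\ge q$. We may assume that $n$ is so large that $|\E X'-\chi|\le\delta/2$. The truncation alters one of the first $n$ steps with probability at most $ng(n)$. Rosenthal's inequality states that independent centered variables satisfy
\[
\E\Bigl|\sum Y_i\Bigr|^r\le C_r\sum\E|Y_i|^r+C_r\Bigl(\sum\E Y_i^2\Bigr)^{r/2}.
\]
Together with Doob's inequality, it bounds the remaining probability by
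\[
Cn\,\E|X'/n|^r+C\bigl(n^{-1}\E X'^2\bigr)^{q-1}.
\]
By H\"older's inequality, $(\E X'^2)^{q-1}\le(\E|X|)^{q-2}\,\E|X'|^q$. Both terms are thus at most $Cn\,\E|X'/n|^q\le Cng(n)$.
\end{proof}

\section{Fourier transforms and cylinder masses}\label{S:fourier}

For $m\ge2$, let $\Sigma_m$ be the sum of the $N_m=\lceil m/\log m\rceil$ largest masses of generation $m$. Put $\Delta_m=\max_{|u|=m}M_u$, which is nonincreasing in $m$, and
\[
K_m=\inf_{\tau>0}\Biggl\{\sum_{|u|=m}M_u\one_{\{M_u>\tau\}}
+4\Bigl(dm\sum_{|u|=m}M_u^2\one_{\{M_u\le\tau\}}\Bigr)^{1/2}\Biggr\}.
\]

\subsection{The upper bound by symmetry}

Applying Hoeffding's inequality \cite{Hoeffding} to real and imaginary parts gives the following form. If $Y_i$ are independent complex variables with $|Y_i|\le a_i$, then
\begin{equation}\label{E:Hoeffding}
\Pp\Bigl(\Bigl|\sum(Y_i-\E Y_i)\Bigr|>s\Bigl(\sum a_i^2\Bigr)^{1/2}\Bigr)\le4e^{-s^2/4}.
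\end{equation}

\begin{proposition}\label{P:upper}
Let $\gamma$ have finite type. Almost surely, for all large $m$, all $0\le j\le m$ and all $0<|\xi|\le2^{3m}$,
\[
|\mg(\xi)|\le K_m+C\Delta_{\lfloor\beta j\rfloor}+CZ\bigl(2^{m+j}|\xi|^{-1}+2^{-m}\bigr).
\]
For the identity map, the term $C\Delta_{\lfloor\beta j\rfloor}$ may be omitted.
\end{proposition}

\begin{proof}
An automorphism of the tree preserves the law of the weights, leaves $Z$ unchanged and permutes the masses $M_w$. The automorphisms act transitively on each generation. Hence $\E[M_w\mid Z]=2^{-|w|}Z$ for every $w$, and
\begin{equation}\label{E:symmetry}
\E\Bigl[\int f\,d\mu\Bigm|Z\Bigr]=Z\int_0^1f(t)\,dt
\end{equation}
for every bounded Borel function $f$.

Put $e_\xi=e^{-2\pi i\xi\cdot\gamma}$, and let $\langle e_\xi\rangle_u$ be its Lebesgue average over $I_u$. Condition on $\F_m$ and on all $Z^{(u)}$ with $|u|=m$. The integrals $\int_{I_u}e_\xi\,d\mu$ are then independent and bounded by $M_u$. By \eqref{E:symmetry}, their means are $M_u\langle e_\xi\rangle_u$. The conditioning also determines the sets $\{u:M_u\le\tau\}$, and there are at most $2^m+1$ of these.

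Apply \eqref{E:Hoeffding} with $s=4\sqrt{dm}$ to each such set and to each point of a $2^{-m}$-net of $\{|\xi|\le2^{3m}\}$. The total probability of failure is at most $C2^{(4d+1)m}e^{-4dm}$, which is summable. For $M_u>\tau$ use the trivial bound $M_u$. We obtain, almost surely for all large $m$,
\[
|\mg(\xi)|\le K_m+\sum_{|u|=m}M_u|\langle e_\xi\rangle_u|
\]
on the net. Both sides are $CZ$-Lipschitz in $\xi$, so this extends to the ball with error $CZ2^{-m}$.

Let $\omega=\xi/|\xi|$. If $|\omega\cdot\gamma'|>2^{-j}$ on $I_u$, one integration by parts gives
\[
|\langle e_\xi\rangle_u|\le C(2^{m+j}+2^{2j})|\xi|^{-1}\le C2^{m+j}|\xi|^{-1}.
\]
The other cylinders lie in boundedly many intervals of length $C2^{-\beta j}$, so their total mass is at most $C\Delta_{\lfloor\beta j\rfloor}$. For the identity map, $|\langle e_\xi\rangle_u|\le2^m/|\xi|$ for every $u$.
\end{proof}

\subsection{The lower bound by alignment}

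\begin{lemma}\label{L:Dirichlet}
Let $\nu$ be a finite positive measure on $\R$, let $1/\eta\ge8$ be an integer, and let $0<r<R$. If $E$ is a union of $N$ intervals of length at most $\eta/R$, then
\[
\sup_{r\le|s|\le R}|\widehat\nu(s)|\ge\nu(E)\cos(4\pi\eta)-2\eta^{-N}\frac rR\,\nu(\R).
\]
\end{lemma}

\begin{proof}
Choose one point $x_i$ in each interval, and divide $(\R/\mathbb Z)^N$ into $\eta^{-N}$ cubes of side $\eta$. For one of the cubes, the set $\mathcal C$ of $s\in[0,R]$ for which $(sx_i)_{i\le N}$ lies in that cube has measure at least $\eta^NR$. Let $\zeta=s-s'$, where $s$ and $s'$ are independent and uniform on $\mathcal C$.

For every $x$ we have $\E e^{-2\pi i\zeta x}=|\E e^{-2\pi isx}|^2\ge0$. If $x\in E$, then $\zeta x$ is within $2\eta$ of an integer, so this expectation is at least $\cos(4\pi\eta)$. Hence $\E\widehat\nu(\zeta)\ge\nu(E)\cos(4\pi\eta)$. Finally, $|\zeta|\le R$ and $\Pp(|\zeta|<r)\le2r/|\mathcal C|$.
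\end{proof}

\begin{corollary}\label{C:lower}
Let $\gamma$ be $C^2$ and let $0<\eps\le1/2$. For all large $n$,
\begin{equation}\label{E:lower1}
\sup_{|\xi|\ge2^{(1-\eps)n}}|\mg(\xi)|\ge(1-\eps)\Sigma_n-Z2^{-\eps n/2}.
\end{equation}
If $d\ge2$, then also
\begin{equation}\label{E:lower2}
\sup_{|\xi|\ge2^{(2-\eps)n}}|\mg(\xi)|\ge(1-\eps)\Delta_n-Z2^{-\eps n/2}.
\end{equation}
\end{corollary}

\begin{proof}
Fix $\eta$ with $\cos(4\pi\eta)\ge1-\eps$, and apply Lemma~\ref{L:Dirichlet} to $\nu=(\omega\cdot\gamma)_\#\mu$. For \eqref{E:lower1}, take any unit vector $\omega$. The images of the $N_n=o(n)$ heaviest cylinders have length $O(2^{-n})$, so we may take $R=c2^n$. For \eqref{E:lower2}, choose $\omega$ orthogonal to $\gamma'$ at a point of the heaviest cylinder. Its image has length $O(4^{-n})$, so we may take $N=1$ and $R=c4^n$.
\end{proof}

\section{The local tail of the total mass}\label{S:tail}

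\subsection{A balance identity and its consequences}

\begin{lemma}\label{L:balance}
Let $\eta:\R\to[0,1]$ be continuous, with compact support in $[a,\infty)$. Then
\[
0\le\E\int_0^X\eta(\Lambda-y)\,dy\le2^{-a},
\]
where the integral is oriented.
\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $\eta$. The middle expression is $\E\Phi(\Lambda)-\E\Phi(\Lambda-X)$. By \eqref{E:perp}, it equals $\E[\Phi(\log(Y+B))-\Phi(\log Y)]$ with $Y=2^{\Lambda-X}$. The derivative of $\Phi\circ\log$ lies in $[0,2^{1-a}]$, and $\E B=1/2$.
\end{proof}

\begin{proposition}[Local tail estimates]\label{P:tail}
For all $a>0$,
\begin{equation}\label{E:tailA}
\Pp(a\le\Lambda\le a+1)\le Cg(a).
\end{equation}
For every $0<\eps\le1/2$ there is $C_\eps$ such that, for all $a,\ell\ge C_\eps$,
\begin{align}
\Pp(a\le\Lambda\le a+\ell)&\le(\ell+C_\eps)\bigl(\chi^{-1}T((1-\eps)a)+\eps g(a)\bigr),\label{E:tailB}\\
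\E\bigl[\min\{Z,2^{a+\ell}\}\one_{\{Z>2^a\}}\bigr]&\ge(1-\eps)\chi^{-1}\ell\,T(a+\ell+1).\label{E:tailC}
\end{align}
\end{proposition}

\begin{proof}
Put $\kappa_h=\E[|X|\min\{1,|X|/h\}]$. By dominated convergence, $\kappa_h\to0$ as $h\to\infty$.

\boldparagraph{A recursive inequality.}
For $h\ge2$ define
\[
f_h(a)=\E\bigl(1-|\Lambda-a|/h\bigr)_+,\qquad F_h(a)=\sup_{b\ge a}f_h(b).
\]
Then $\int_\R f_h=h$. The translates of the tent function by multiples of $h$ sum to one, so almost everywhere
\[
|f_h'(b)|\le h^{-1}\Pp(|\Lambda-b|\le h)\le3h^{-1}F_h(b-h).
\]
Let $a\ge2h/\eps$. For $y\ge-(1-\eps)a$ it follows that
\[
|f_h(a+y)-f_h(a)|\le3F_h(\eps a/2)\min\{1,|y|/h\}.
\]
Put $X'=\max\{X,-(1-\eps)a\}$, so that $\E X'\ge\chi$ and $|X'|\le|X|$. Lemma~\ref{L:balance}, applied to the tent centered at $a$, gives
\begin{align*}
2^{h-a}\ge\E\int_0^Xf_h(a+y)\,dy
&\ge\E\int_0^{X'}f_h(a+y)\,dy-h\,\Pp\bigl(X<-(1-\eps)a\bigr)\\
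&\ge\chi f_h(a)-3\kappa_hF_h(\eps a/2)-hT((1-\eps)a).
\end{align*}
The resulting bound for $f_h(a)$ is nonincreasing in $a$. Therefore
\begin{equation}\label{E:recursion}
\chi F_h(a)\le hT((1-\eps)a)+3\kappa_hF_h(\eps a/2)+2^{h-a}\qquad(a\ge2h/\eps).
\end{equation}

\boldparagraph{The upper bounds.}
Take $\eps=1/2$, and fix $h$ with $3\cdot4^q\kappa_h\le\chi/2$. The quantity $H(b)=\sup_{0<a\le b}F_h(a)/g(a)$ is finite for each $b$. By \eqref{E:recursion} and the properties of $g$, it satisfies $H(b)\le C+H(b)/2$ with $C$ independent of $b$. Hence $F_h\le Cg$, which implies \eqref{E:tailA}.

Now let $\eps$ and $h$ be arbitrary. For $a\ge4h/\eps$, \eqref{E:tailA} gives $F_h(\eps a/2)\le C'hg(a)$, where $C'$ depends on $\eps$ but not on $h$. Choose $h$ with $3C'\kappa_h\le\chi\eps/2$. For large $a$, \eqref{E:recursion} then gives
\[
F_h(a)\le h\bigl(\chi^{-1}T((1-\eps)a)+\eps g(a)\bigr).
\]
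The indicator of $[a,a+\ell]$ is dominated by a sum of at most $\ell/h+2$ tents, centered at $a,a+h,\dots$. This proves \eqref{E:tailB}.

\boldparagraph{The lower bound.}
Fix a large $r$, and let $a\ge r$ and $\ell\ge3r$. Let $\eta$ be the trapezoid of height one supported on $[a,a+\ell-r]$, with slopes $\pm1/r$. Its integral is $\ell-2r$. Put $D(x)=\E\int_0^X\eta(x-y)\,dy$. We have three bounds.
\begin{itemize}
\item For all $x$, the Lipschitz bound on $\eta$ gives $D(x)\le\chi+\kappa_r$.
\item For $x>a+\ell$, \eqref{E:tails} gives $D(x)\le\E(X-(x-a-\ell+r))_+\le\chi2^{a+\ell-x}$, if $r$ is large.
\item For $x\le a$ we have $D(x)\le0$. If also $x\ge-r$, the event $X<-(a+\ell)$ shows that $D(x)\le-(\ell-2r)T(a+\ell+1)$.
\end{itemize}
Since $\E D(\Lambda)\ge0$ by Lemma~\ref{L:balance},
\[
(\chi+\kappa_r)\,\E\bigl[\min\{1,2^{a+\ell-\Lambda}\}\one_{\{\Lambda>a\}}\bigr]\ge(\ell-2r)\,T(a+\ell+1)\,\Pp(|\Lambda|\le r).
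\]
The expectation on the left is the left side of \eqref{E:tailC}. Choose first $r$ and then $\ell$ large.
\end{proof}

\subsection{Averaging over generations}

By \eqref{E:mto}, $\Lambda-S_k$ has the law of the logarithm of a size-biased cylinder mass of generation $k$. This law can be concentrated for a particular $k$, so we average over $k$.

\begin{lemma}\label{L:average}
For all $n\ge1$ and $x\ge-\chi n/2$,
\[
\frac1n\sum_{k=n+1}^{2n}\Pp(x\le\Lambda-S_k\le x+1)\le Cg(n).
\]
\end{lemma}

\begin{proof}
On $\{S_k\ge3\chi n/4\}$ we have $x+S_k\ge\chi n/4$. Conditioning on $S_k$ and using \eqref{E:tailA} bounds this part of each term by $Cg(n)$.

For the other part, condition on $\Lambda$. We must count the visits of the walk, at times in $(n,2n]$, to an interval of length at most one lying below $3\chi n/4$. By Lemma~\ref{L:g}(c), the probability of at least one such visit is at most $Cng(n)$. By the strong Markov property, the expected number of visits from the first one onward is at most $\sum_{k\ge0}\Pp(|S_k|\le1)$. This sum is finite because the walk is transient.
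\end{proof}

\section{The largest cylinder masses}\label{S:masses}

\subsection{The upper estimate}

\begin{proposition}\label{P:mass-upper}
Suppose that $\E[W/\psi(\log^+W)]<\infty$ and $L<\infty$. Then $\Delta_n=o(\psi(n))$ almost surely. Moreover, let $0<\eps<1/10$, let $n$ run through the sequence $\lceil(1+\eps)^k\rceil$, and put $h=\lceil\eps n\rceil$. Almost surely,
\[
\limsup_{k\to\infty}\frac1{\psi(n)}\min_{n+h<m\le n+2h}K_m\le Z\Bigl(\frac L\chi(1-3\eps)^{-p}+C_0\eps\Bigr),
\]
where $C_0$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
Put $y=\psi(n)$ and $\tau=y/n$. Both have logarithm $O(\log n)$. By Lemma~\ref{L:g}, the quantities $g(n)/y$ and $ng(n)$ are summable along the sequence, and $g(n)\log n=O(y)$. Below, $n$ is large, and $\operatorname{Av}_m$ denotes the average over $n+h<m\le n+2h$.

\boldparagraph{The maximum.}
Let $b>0$. We have $\Delta_{2n}\le\Delta_m$ for $m\le2n$. By \eqref{E:mto} and Lemma~\ref{L:average}, summed over unit intervals,
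\[
\Pp(\Delta_{2n}>by)\le\frac1n\sum_{m=n+1}^{2n}\E\bigl[2^{S_m-\Lambda}\one_{\{\Lambda-S_m>\log(by)\}}\bigr]\le\frac{Cg(n)}{by}.
\]
The Borel--Cantelli lemma, monotonicity and regular variation give the first assertion. In particular, almost surely $\Delta_n\le y$ for large $n$.

\boldparagraph{Small masses.}
Put $Q_m=m\sum_{|u|=m}M_u^2\one_{\{M_u\le\tau\}}$. Masses below $2^{1-\chi n/2}$ contribute at most $Cn2^{-\chi n/2}$ to $\E Q_m$. For the others we again sum Lemma~\ref{L:average} over unit intervals. This gives
\[
\E\operatorname{Av}_mQ_m\le Cn\bigl(\tau g(n)+2^{-\chi n/2}\bigr).
\]
After division by $y^2$ the right side is summable. Hence $\operatorname{Av}_mQ_m=o(y^2)$ almost surely.

\boldparagraph{Atypical ancestors.}
Call a word $v$ of length $n$ \emph{typical} if $V(v)\ge(1-\eps)\chi n$, and \emph{atypical} if $-\log n\le V(v)<(1-\eps)\chi n$. Since $Z_n$ converges, almost surely these two cases exhaust generation $n$ for large $n$. Put
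\[
H_m=\sum_{\substack{|u|=m\\u|n\text{ atypical}}}M_u\one_{\{\tau<M_u\le y\}}.
\]
Given $\F_n$, the expected contribution of the descendants of an atypical $v$ is
\[
A_v\,\Pp\bigl(x+\log\tau<\Lambda-S_{m-n}\le x+\log y\bigr)\Big|_{x=V(v)}.
\]
The interval has length $\log n$ and lies above $-\chi h/2$. By Lemma~\ref{L:average} with $h$ in place of $n$, the average over $m$ is at most $CA_vg(h)\log n\le CA_vy$. Therefore, by Lemma~\ref{L:g}(c),
\[
\E\operatorname{Av}_mH_m\le Cy\,\Pp\bigl(S_n<(1-\eps)\chi n\bigr)\le Cy\,ng(n).
\]
Hence $\operatorname{Av}_mH_m=o(y)$ almost surely.

\boldparagraph{Typical ancestors.}
Put
\[
J=\sum_{v\text{ typical}}M_v\one_{\{\tau<M_v\le y\}}.
\]
The summands are independent given $\F_n$. For typical $v$ we have $V(v)+\log\tau\ge(1-2\eps)\chi n$. Thus \eqref{E:tailB} gives
\[
\E[J\mid\F_n]\le Z_n(\log n+C_\eps)\bigl(\chi^{-1}T((1-3\eps)\chi n)+\eps g(\chi n/2)\bigr).
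\]
By \eqref{E:tailA}, the summand indexed by $v$ has conditional second moment at most $CA_vyg(n)$. Hence
\[
y^{-2}\,\E\bigl(J-\E[J\mid\F_n]\bigr)^2\le Cg(n)/y,
\]
which is summable. By the definition of $L$ and Lemma~\ref{L:g}(b), $\limsup J/y$ is almost surely at most the bound in the statement.

\boldparagraph{Conclusion.}
For some $m$ in the range, both $Q_m$ and $H_m$ are at most three times their averages. If $|u|=m$ and $M_u>\tau$, then $\tau<M_u\le M_{u|n}\le y$. Such a cylinder is either counted in $H_m$ or contained in a cylinder counted in $J$. Thus
\[
K_m\le J+H_m+4\sqrt{dQ_m}=J+o(y).\qedhere
\]
\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{P:mass-lower}
Let $0<\eps<1/10$. Let $n\to\infty$ along any sequence, and suppose that $t=t_n$ satisfies $0<t\le T((1+2\eps)\chi n)$ and $\log(1/t)=o(n)$. Then
\[
\Pp\bigl(\Sigma_n\ge(1-3\eps)\chi^{-1}Zt\log n\bigr)\longrightarrow1 .
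\]
In particular, these events almost surely occur infinitely often.
\end{proposition}

\begin{proof}
Put $\tau=t(\log n)^3/n$ and $\ell=\log(t/\tau)$, so that $\ell\sim\log n$. Let $\mathcal U$ consist of the words of length $n$ with $|V(u)-\chi n|\le\eps\chi n$. By \eqref{E:mto} and the law of large numbers, $Z_n'=\sum_{u\in\mathcal U}A_u$ tends to $Z$ in probability. Set
\[
Y=\sum_{u\in\mathcal U}\min\{M_u,t\}\one_{\{M_u>\tau\}},\qquad\overline Y=\E[Y\mid\F_n].
\]
For $u\in\mathcal U$, the number $a=V(u)+\log\tau$ tends to infinity uniformly, and $a+\ell+1\le(1+2\eps)\chi n$ for large $n$. So \eqref{E:tailC} gives
\[
\overline Y\ge(1-\eps)\chi^{-1}Z_n't\ell .
\]
The summands of $Y$ are conditionally independent and lie in $[0,t]$. The conditional variance of $Y$ is therefore at most $t\overline Y$, and Chebyshev's inequality gives
\[
\Pp\bigl(Z_n'\ge\ell^{-1/2},\ Y<(1-\eps)\overline Y\bigr)\le C\ell^{-1/2}.
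\]
Also $\Pp(Z>0,\ Z_n'<\ell^{-1/2})\to0$. Thus $Y\ge(1-3\eps)\chi^{-1}Zt\log n$ with probability tending to one.

If at most $N_n$ masses exceed $\tau$, then $\Sigma_n\ge Y$. Otherwise $\Sigma_n\ge N_n\tau\ge t(\log n)^2$, which also suffices with probability tending to one.
\end{proof}

\subsection{The divergent case}

\begin{proposition}\label{P:divergent}
If $\E[W/\psi(\log^+W)]=\infty$, then $\limsup_n\Delta_n/\psi(n)=\infty$ almost surely on $\{Z>0\}$.
\end{proposition}

\begin{proof}
Fix $b>0$, and define
\[
\mathcal N(w)=\#\{v:A_vw/2>b\psi(|v|)\},\qquad\Theta=\int\mathcal N(w)\,\Pp(W\in dw).
\]

\boldparagraph{Divergence of $\Theta$.}
Suppose that $\Pp(Z>0,\ \Theta<\infty)>0$. Then there is an event $E$ with $c=\E[Z\one_E]>0$ and $\E[\Theta\one_E]<\infty$.

For $0<y<1$, let $\mathcal L_y$ be the set of words $u$ such that $A_u\le y$ and $A_v>y$ for every proper prefix $v$ of $u$. Let $\sigma_y$ be the first time at which $S_k\ge\log(1/y)$. The cylinders of $\mathcal L_y$ are disjoint. By \eqref{E:mto}, their expected total mass is $\Pp(\sigma_y<\infty)=1$, so they carry all of $\mu$ almost surely.

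Choose $C_1$ with $\Pp(Z^\star>C_1)\le c/4$. Let $\mathcal L_y'$ consist of the words of $\mathcal L_y$ with $Z^{(u)}\le C_1$ and $|u|>1+\frac12\log(1/y)$. Since $\sigma_y/\log(1/y)\to1/\chi\ge1$, formula \eqref{E:mto} shows that $\mathcal L_y\setminus\mathcal L_y'$ has expected mass at most $c/2$ for small $y$. Hence
\[
c/2\le\E\Bigl[\one_E\sum_{u\in\mathcal L_y'}M_u\Bigr]\le C_1y\,\E[\one_E\,\#\mathcal L_y'].
\]
For large $w$ take $y=2b\psi(\frac14\log w)/w$. The parent $v$ of a word of $\mathcal L_y'$ satisfies $A_v>y$ and $|v|\ge\frac14\log w$, so it is counted by $\mathcal N(w)$. Therefore $\E[\one_E\mathcal N(w)]\ge c'w/\psi(\log w)$. Integrating in $w$ contradicts $\E[\Theta\one_E]<\infty$.

\boldparagraph{From weights to masses.}
Reveal the pairs $(W_{v0},W_{v1})$ one at a time, generation by generation. The conditional probabilities of the events $\{A_{v0}>b\psi(|v|)\}$ add up to $\Theta$. By L\'evy's form of the Borel--Cantelli lemma, infinitely many of these events occur almost surely on $\{\Theta=\infty\}$. Thus the event
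\[
G=\{A_u>b\psi(|u|)\text{ for infinitely many }u\}
\]
contains $\{Z>0\}$ up to a null set. Define $G'$ in the same way with $M_u$ in place of $A_u$, and put $c_0=\Pp(Z\ge1)>0$.

For $n\ge j$, consider the first word $u$ with $|u|\ge n$ and $A_u>b\psi(|u|)$. The event that a given $u$ is this word belongs to $\F_{|u|}$, and $Z^{(u)}$ is independent of $\F_{|u|}$. Hence
\[
\Pp\bigl(M_u>b\psi(|u|)\text{ for some }|u|\ge n\bigm|\F_j\bigr)\ge c_0\Pp(G\mid\F_j).
\]
Letting $n\to\infty$ and then $j\to\infty$ gives $\one_{G'}\ge c_0\one_G$ almost surely. Since $b$ is arbitrary, the proposition follows.
\end{proof}

\section{Assembly of the rate theorems}\label{S:assembly}

Throughout this section $0<\eps<1/10$, and limits in parameters are taken along countable sets.

\subsection{The envelope and the universal rate}

\begin{proof}[Proof of Theorem~\ref{T:envelope}]
If $\E[W/\psi(\log^+W)]=\infty$, combine Proposition~\ref{P:divergent} with \eqref{E:lower1}, using $\Sigma_n\ge\Delta_n$ and regular variation. Assume from now on that this expectation is finite.

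For the upper bound we may assume $L<\infty$. Since $1+6\eps>(1+\eps)(1+4\eps)$, every large $\xi$ satisfies
\[
(1+4\eps)n\le\log|\xi|\le(1+6\eps)n
\]
for some $n=\lceil(1+\eps)^k\rceil$. Apply Proposition~\ref{P:upper} with $j=\eps n$ and with the minimizing generation $m$ of Proposition~\ref{P:mass-upper}. We have $2^{m+j}/|\xi|\le4\cdot2^{-\eps n}$ and $\Delta_{\lfloor\beta j\rfloor}=o(\psi(n))$. Hence
\[
\limsup_{|\xi|\to\infty}\frac{|\mg(\xi)|}{\psi(\log|\xi|)}\le(1+6\eps)^pZ\Bigl(\frac L\chi(1-3\eps)^{-p}+C_0\eps\Bigr).
\]
Let $\eps\to0$.

For the lower bound, let $0<L'<L$. Choose $x_k\to\infty$ such that $t=T(\chi x_k)$ is at least $L'\psi(x_k)/\log x_k$. Proposition~\ref{P:mass-lower} applies with $n=\lfloor x_k/(1+2\eps)\rfloor$. At the frequencies in \eqref{E:lower1} we have $\psi(\log|\xi|)\le\psi((1-\eps)n)$. Therefore, almost surely,
\[
\limsup_{|\xi|\to\infty}\frac{|\mg(\xi)|}{\psi(\log|\xi|)}\ge(1-\eps)(1-3\eps)\Bigl(\frac{1-\eps}{1+2\eps}\Bigr)^p\frac{L'Z}\chi .
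\]
Let $\eps\to0$ and $L'\uparrow L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:universal}]
Take $\psi(x)=x^{-1}\log x$ for $x\ge3$, and constant on $[0,3]$. By \eqref{E:KP}, we have $\E[W/\psi(\log^+W)]<\infty$ and $xT(x)\to0$. So $L=0$, and Theorem~\ref{T:envelope} gives the first assertion.

For the converse we may assume that $\rho$ is bounded. For $x\ge3$ put
\[
\theta(x)=\sup_{y\ge3}\rho(2^y)\min\{1,\log y/\log x\}.
\]
Then $\theta(x)\ge\rho(2^x)$, $\theta$ is nonincreasing with limit zero, and $\theta(x)\log x$ is nondecreasing. Thus $\theta$ is slowly varying, and $\psi(x)=\theta(x)x^{-1}\log x$ extends to a gauge.

Choose $3\le x_k\uparrow\infty$ with $\sum_k\theta(x_k)^{1/2}<1/2$. Let $W=2^{x_k+1}$ with probability $2^{-x_k-1}\theta(x_k)^{1/2}/x_k$. Otherwise let $W$ equal the constant in $(0,1)$ that makes $\E W=1$. Then $W>0$ and $\E[W\log^+W]<1$, so \eqref{E:KP} holds and $Z>0$ almost surely. Moreover
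\[
T(\chi x_k)\ge T(x_k)\ge\theta(x_k)^{1/2}/x_k,
\]
so $L=\infty$. Apply Theorem~\ref{T:envelope}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:prob}]
Put $\Omega(x)=\sup_{\log|\xi|\ge x}|\mg(\xi)|$ and $\psi_0(x)=T(\chi x)\log x$. Since $T$ is integrable on $[0,\infty)$, its index is at most $-1$. The lower bound for $\Omega(x)/\psi_0(x)$ follows from \eqref{E:lower1} and Proposition~\ref{P:mass-lower}, with $n=\lceil x/(1-\eps)\rceil$ and $t=T((1+2\eps)\chi n)$.

For the upper bound, it suffices to show that every sequence $x_k\to\infty$ has a subsequence along which $\limsup\Omega(x_k)/\psi_0(x_k)\le Z/\chi$ almost surely. Pass to a subsequence with $j_k=\log x_k\ge4^k$. For real $j\ge0$ define
\[
s(2^j)=\min_k\bigl(1+(j-j_k)^2/j_k\bigr).
\]
Then $s\ge1$ and $s(x_k)=1$. The logarithmic derivative in $j$ of each function in the minimum is $O(j^{-1/2})$, uniformly in $k$. So $s$ is slowly varying. Also
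\[
\sum_{j\ge1}\frac1{j\,s(2^j)}\le C\sum_kj_k^{-1/2}<\infty .
\]
Choose a gauge $\psi\sim s\psi_0$, as we may by \cite[Theorem~1.5.3]{BGT}. Then $L=1$ and $\sum_jT(2^j)/\psi(2^j)<\infty$. The latter is equivalent to $\E[W/\psi(\log^+W)]<\infty$, since $\sum_{1\le2^j<x}1/\psi(2^j)\asymp1/\psi(x)$ for large $x$. Theorem~\ref{T:envelope} gives $\limsup\Omega(x)/\psi(x)\le Z/\chi$, and $\psi(x_k)\sim\psi_0(x_k)$.
\end{proof}

\subsection{Intermediate rates}

\begin{proof}[Proof of Theorem~\ref{T:intermediate}]
We use repeatedly that $c\phi(x)\le\phi(cx)\le\phi(x)$ for $0<c\le1$, and that $x^{O(1)}=2^{o(\phi(x))}$.

\boldparagraph{Decay.}
We may assume $\lambda>0$. Let $0<\lambda'<\lambda$. We first estimate a deviation probability by the usual truncation method \cite{Nagaev}. The variable $Y=\chi-X$ is centered and at most $\log W^\star$, so $\E[Y2^{\lambda'\phi(Y)};\,Y>0]<\infty$. Put $x=(1-\eps)\chi k$ and $s=\lambda'\phi(x)/x$. Then $s\to0$ as $k\to\infty$, and $sY\le\lambda'\phi(Y)$ when $0<Y\le x$. Dominated convergence gives
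\[
\E\Bigl[\frac{2^{sY}-1}s;\,Y\le x\Bigr]\to0,
\]
so $\E[2^{sY};\,Y\le x]\le1+o(s)$. Consequently
\[
\Pp(S_k\le\eps\chi k)\le kT(x)+2^{-sx}(1+o(s))^k\le2^{-(\lambda'-o(1))\phi((1-\eps)\chi k)}.
\]

Iterating \eqref{E:perp} shows that $2^{\Lambda-S_n}$ has the law of $\sum_{k\ge n}2^{-S_k}B_k$, where the $B_k$ are independent copies of $B$, independent of the walk. With $\tau=2^{-\eps\chi n/2}$, \eqref{E:mto} and Markov's inequality give
\begin{align*}
\E\sum_{|u|=n}M_u\one_{\{M_u>\tau\}}
&\le\sum_{k\ge n}\Pp(S_k\le\eps\chi k)+\tau^{-1}\sum_{k\ge n}2^{-\eps\chi k}\\
&\le2^{-(\lambda'-o(1))\phi((1-\eps)\chi n)}.
\end{align*}
By the Borel--Cantelli lemma, the sum itself almost surely obeys this bound up to a factor $n^2$. The second term in $K_n$ is at most $4(dn\tau Z)^{1/2}$, which is exponentially small. Letting $\eps\to0$ and $\lambda'\uparrow\lambda$, we obtain almost surely
\[
\liminf_{n\to\infty}\frac{-\log(K_n+\Delta_n)}{\phi(\chi n)}\ge\lambda .
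\]
Now apply Proposition~\ref{P:upper}. For the identity map take $j=0$ and $m=\lfloor(1-\eps)\log|\xi|\rfloor$. For the curve, $\beta=1$, and we take $j=m=\lfloor\frac12(1-\eps)\log|\xi|\rfloor$. The remaining error terms are negative powers of $|\xi|$. So both lower limits are at least $\lambda$.

\boldparagraph{Sharpness.}
Let $\lambda<\lambda'<\infty$, and choose $x_k\to\infty$ with $t=T(x_k)\ge2^{-\lambda'\phi(x_k)}$. Proposition~\ref{P:mass-lower} applies with $n=\lfloor x_k/((1+2\eps)\chi)\rfloor$. Almost surely on $\{Z>0\}$, for infinitely many $k$,
\[
\Delta_n\ge\Sigma_n/N_n\ge2^{-(\lambda'+o(1))\phi(x_k)}.
\]
Use \eqref{E:lower1} for the identity map and \eqref{E:lower2} for the curve. Both lower limits are then at most $\lambda'(1+2\eps)/(1-\eps)$. Let $\eps\to0$ and $\lambda'\downarrow\lambda$.
\end{proof}

\begin{remark}\label{R:phi}
Suppose that \eqref{E:heavy} holds and that $\E[W(\log^+W)^p]<\infty$ for all $p$. Then $f=-\log T$ is nondecreasing, $f(x)/\log x\to\infty$ and $\liminf f(x)/x=0$. Choose $x_0>0$ with $f(x_0)>0$, and put
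\[
\phi(x)=x\inf_{x_0\le y\le\max\{x,x_0\}}f(y)/y .
\]
This function is nondecreasing, and $\phi(x)/x$ is nonincreasing with limit zero. For large $x$ we have $\min\{\sqrt x\,f(x_0),f(\sqrt x)\}\le\phi(x)\le f(x)$. Finally, $f(y)/\phi(y)\to1$ along points that asymptotically attain the infimum. So Theorem~\ref{T:intermediate} applies with $\lambda=1$.
\end{remark}

\section{All curves simultaneously}\label{S:all}

\subsection{Linearization and consequences}

\begin{proof}[Proof of Theorem~\ref{T:all}]
For $R\in\mathbb N$ put $Y_R=\sup_{|s|\ge R}|\widehat\mu(s)|$, and define $Y_R^{(u)}$ from $\mu^{(u)}$ in the same way. Since $Y_R\le Z$, Theorem~\ref{T:universal} gives $\E Y_R\to0$. We claim that, almost surely, for every $R$,
\begin{equation}\label{E:LLN}
\limsup_{m\to\infty}\sum_{|u|=m}A_uY_R^{(u)}\le Z\,\E Y_R .
\end{equation}
The terms with $M_u>m^{-2}$ add up to at most $\mu\{t:\mu(I_m(t))>m^{-2}\}$, which tends to zero by Fact~\ref{F:basic}. Given $\F_m$, the sum of the other terms has mean at most $Z_m\E Y_R$ and variance at most $m^{-2}Z_m$. The variances have summable expectations, and \eqref{E:LLN} follows.

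Fix a sample satisfying \eqref{E:LLN}. The rest of the argument is deterministic. Let $\gamma$ be as in the theorem, let $\sigma=\sup_{|\omega|=1}\mu\{\omega\cdot\gamma'=0\}$, and let $\eps>0$. There is $\delta>0$ such that
\[
\mu\{|\omega\cdot\gamma'|\le\delta\}\le\sigma+\eps\qquad\text{for all unit vectors }\omega .
\]
Otherwise this would fail along sequences $\delta_k\to0$ and $\omega_k\to\omega$. The upper limit of the corresponding sets would have mass at least $\sigma+\eps$ and would lie in $\{\omega\cdot\gamma'=0\}$.

Choose $R$ with $Z\,\E Y_R<\eps$. Let $G_m$ be the set of points $t$ of differentiability such that
\[
|\gamma(s)-\gamma(t)-\gamma'(t)(s-t)|\le\frac{\eps\delta}R|s-t|\qquad\text{whenever }|s-t|\le2^{-m}.
\]
These Borel sets increase to a set of full $\mu$-measure.

Given a large $\xi$, put $\omega=\xi/|\xi|$ and choose $m$ with $R/\delta\le2^{-m}|\xi|<2R/\delta$. Suppose that a cylinder $I_u$ of generation $m$ contains a point $t\in G_m$ with $|\omega\cdot\gamma'(t)|>\delta$. Replacing $\gamma$ on $I_u$ by its linearization at $t$ changes $e^{-2\pi i\xi\cdot\gamma}$ by at most $4\pi\eps$. After rescaling to $[0,1]$, the linear phase has frequency $2^{-m}\xi\cdot\gamma'(t)$, whose modulus is at least $R$. Thus
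\[
\Bigl|\int_{I_u}e^{-2\pi i\xi\cdot\gamma}\,d\mu\Bigr|\le A_uY_R^{(u)}+4\pi\eps M_u .
\]
The remaining cylinders have total mass at most $\sigma+\eps+\mu([0,1]\setminus G_m)$. By \eqref{E:LLN},
\[
\limsup_{|\xi|\to\infty}|\mg(\xi)|\le\sigma+2\eps+4\pi\eps Z .
\]
Let $\eps\to0$.
\end{proof}

\begin{corollary}\label{C:curves}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, for every convex $C^1$ plane curve $\gamma$ with $\gamma'\ne0$, the measure $\mu_\gamma$ is Rajchman if and only if it gives zero mass to every line.
\item Let $\gamma:[0,1]\to\R^d$ be fixed, continuous and differentiable Lebesgue-almost everywhere. If $\{\omega\cdot\gamma'=0\}$ is Lebesgue-null for every $\omega\ne0$, then $\mu_\gamma$ is almost surely Rajchman.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\gamma$ maps $\{\omega\cdot\gamma'=0\}$ into at most two supporting lines, so Theorem~\ref{T:all} gives sufficiency. If a line has positive mass, the projection to its normal has an atom, and Wiener's lemma excludes decay.

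In (b), $\E\mu$ is Lebesgue measure, so almost surely $\gamma$ is differentiable $\mu$-almost everywhere. By Fubini's theorem, the set
\[
\mathcal Z=\{(t_1,\dots,t_d):\det(\gamma'(t_1),\dots,\gamma'(t_d))=0\}
\]
is Lebesgue-null. On a product of $d$ distinct cylinders of generation $m$, the measure $\E[\mu^{\otimes d}\mid\F_m]$ is a finite multiple of Lebesgue measure. Since $\mu$ has no atoms, such products cover $\mu^{\otimes d}$-almost every point. Hence $\mu^{\otimes d}(\mathcal Z)=0$ almost surely. For every $\omega\ne0$ we have $\{\omega\cdot\gamma'=0\}^d\subset\mathcal Z$, so the right side in Theorem~\ref{T:all} vanishes.
\end{proof}

\subsection{A smooth counterexample}

If $\mu_\gamma$ is almost surely Rajchman for a fixed $\gamma$, then dominated convergence shows that the image of Lebesgue measure is Rajchman. This necessary condition cannot replace the hypothesis of Corollary~\ref{C:curves}(b).

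\begin{proposition}
Suppose that $W$ is not almost surely equal to $1$. There is a $C^\infty$ graph $\gamma(t)=(t,F(t))$ that maps Lebesgue measure to a Rajchman measure, while $\mu_\gamma$ fails to be Rajchman with positive probability.
\end{proposition}

\begin{proof}
By Jensen's inequality, $\chi<1$. Fix $\chi<\alpha'<\alpha<1$, and put $\delta_k=2^{-2^{\alpha k}}$. For $|u|=k\ge1$, choose a smooth function $0\le b_u\le1$ supported in $I_u$. We require that $b_u=1$ on $I_u$ outside two end intervals of length $4^{-k-2}$, and that $\|b_u^{(r)}\|_\infty\le C_r4^{kr}$ for all $r$. The complement $E$ of all these end intervals has Lebesgue measure at least $7/8$. Let $U_u$ be independent and uniform on $[0,1]$, and put
\[
F=\sum_{|u|\ge1}\delta_{|u|}U_ub_u .
\]
Then $F$ is smooth, and $|F|,|F'|\le C_1$ with $C_1$ deterministic.

Consider $\int_0^1e^{-2\pi i\xi\cdot\gamma}\,dt$ with $\xi=(\xi_1,\xi_2)$. If $|\xi_1|\ge2C_1|\xi_2|$, it is $O(1/|\xi|)$ by integration by parts. Otherwise choose $k$ with $k/\delta_k\le|\xi_2|<(k+1)/\delta_{k+1}$, and condition on all $U_v$ with $|v|\ne k$. The integrals over the cylinders of generation $k$ are then independent and bounded by $2^{-k}$, and their means are $O(2^{-k}/k)$. By \eqref{E:Hoeffding}, their sum is $O(1/k)$ outside an event of probability $4\exp(-2^k/(4k^2))$. A $1/k$-net of this frequency range has $\exp(O(2^{\alpha k}))$ points. By the Borel--Cantelli lemma and Lipschitz continuity in $\xi$, the image of Lebesgue measure is Rajchman for almost every $F$. Fix such an $F$.

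By Fact~\ref{F:basic}, the cylinders of generation $k$ with $M_u\ge2^{-\alpha'k}$ almost surely carry all but $o(1)$ of the mass. Their number is $N\le Z2^{\alpha'k}$. For large $k$, each set $F(E\cap I_u)$ has diameter at most $\sum_{j>k}\delta_j\le\delta_k$. Apply Lemma~\ref{L:Dirichlet} to $F_\#\mu$ with $\eta=1/12$, $R=\eta/\delta_k$ and $r=\sqrt R$. Since $12^NR^{-1/2}\to0$,
\[
\limsup_{|s|\to\infty}|\mg(0,s)|\ge\tfrac12\mu(E).
\]
Finally, $\E\mu(E)\ge7/8$, so $\mu(E)>0$ with positive probability.
\end{proof}

\end{document}
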